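\documentclass[12pt,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}

\begin{document}
\title[A short proof of the Baranov-Shlaka theorem]{A short proof of the
Baranov-Shlaka theorem on Jordan-Lie inner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Shlaka described the bar-minimal Jordan-Lie inner ideals
of a finite dimensional associative algebra in terms of pairs of idempotents.
We give a short elementary proof of their theorem, based on lifting
elements of rank one to von Neumann regular elements. It applies to
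all Lie ideals of the algebra and to all fields of characteristic not $2$.
\end{abstract}

\keywords{Jordan-Lie inner ideals, von Neumann regular elements, idempotents,
Levi decomposition.}
\subjclass[2020]{17B60}

\maketitle

\section{Introduction}

An \emph{inner ideal} of a Lie algebra $L$ is a subspace $B$ satisfying
$[B,[B,L]]\subseteq B$. The study of these subspaces goes back to Benkart
\cite{Ben1,Ben2}. When $L$ comes from an associative algebra $A$, the
basic examples are the spaces $eAf$, where $e$ and $f$ are idempotents
with $fe=0$. Benkart \cite[Theorem 5.1]{Ben1} showed that they account
for all proper inner ideals of $[A,A]$ modulo its centre if $A$ is simple
Artinian of characteristic not $2$ or $3$. A Jordan counterpart had been
found by McCrimmon \cite{McC}, and Fern\'andez L\'opez \cite{FL} later
treated semiprime algebras and introduced Jordan-Lie inner ideals.
Baranov and Shlaka \cite{BS} extended the description to finite dimensional
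algebras with an arbitrary radical. The purpose of this paper is to give
a short proof of their theorem. We first recall their terminology.

Let $A$ be a finite dimensional associative algebra, not necessarily
unital, over a field $\bbF$ of characteristic $p\ge0$. We write $R$ for
its radical and use bars for images in $\bar{A}=A/R$. A \emph{Lie ideal}
of $A$ is a subspace $L$ with $[A,L]\subseteq L$, where $[x,y]=xy-yx$.
By the Jacobi identity, all terms $A^{(0)}=A$, $A^{(k+1)}=[A^{(k)},A^{(k)}]$
of the derived series are Lie ideals. An inner ideal $B$ of a Lie ideal
$L$ is called \emph{Jordan-Lie} if $B^{2}=0$, and \emph{bar-minimal} if
no inner ideal of $L$ properly contained in $B$ has image $\bar{B}$.
A pair $(e,f)$ of idempotents of $A$ is \emph{orthogonal} if $ef=fe=0$.
It is \emph{strict} if $\bar{e}$ and $\bar{f}$ have non-zero projections
on the same simple components of $\bar{A}$, or equivalently, if
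$\bar{A}\bar{e}\bar{A}=\bar{A}\bar{f}\bar{A}$. The pair $(0,0)$ is allowed.

\begin{thm}
\label{thm:main} Let $A$ be a finite dimensional associative algebra
over a field of characteristic $p\ne2$, let $L$ be a Lie ideal of $A$
and let $B$ be a Jordan-Lie inner ideal of $L$. Then the following are
equivalent.

(i) $B$ is bar-minimal.

(ii) $B=eAf$ for a strict orthogonal pair $(e,f)$ of idempotents of $A$.
\end{thm}

For $\bbF$ algebraically closed, $p\ne2,3$ and $L=A^{(k)}$ this is
\cite[Theorem 1.1]{BS}. The three corollaries stated in the introduction
of \cite{BS} extend as follows.

\begin{cor}
\label{cor:poset} Suppose $p\ne2$. If $(e,f)$ is a strict orthogonal
pair of idempotents of $A$, then $eAf$ lies in every $A^{(k)}$ and is
a bar-minimal Jordan-Lie inner ideal there. If $(e',f')$ is another such
pair, then $eAf\subseteq e'Af'$ exactly when $e'e=e$ and $ff'=f$.
\end{cor}

\begin{cor}
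\label{cor:regular} In the setting of Theorem \ref{thm:main}, if $B$
is bar-minimal then it is a regular inner ideal, that is, $BAB\subseteq B$.
\end{cor}

\begin{cor}
\label{cor:split} In the setting of Theorem \ref{thm:main}, suppose
that $\bbF$ is perfect. Then $A=S\oplus R$ for a subalgebra $S$ containing
a strict orthogonal pair $(e,f)$ of idempotents such that
$B=eSf\oplus(B\cap R)$ and $eRf\subseteq B$.
\end{cor}

The proof in \cite{BS}, which is the only earlier one known to us, starts
from Benkart's classification. It reduces the problem to algebras without
ideals of codimension one and then constructs a Levi decomposition of $B$.
This takes inductions on the nilpotency index and on the length of $R$,
and matrix computations for each type of irreducible bimodule. We need
none of these steps. Our argument rests on one observation: if $b,c\in B$
are von Neumann regular, $\bar{c}$ has rank one and
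$\bar{c}\notin\bar{b}\bar{A}\bar{b}$, then the two terms of the Jordan
product $bac+cab$ belong to $B$ separately, for all $a\in A$ (Lemma
\ref{lem:separate}). Applied to lifts of an irredundant family of rank
one elements of $\bar{B}$, it gives a regular inner ideal inside $B$
with image $\bar{B}$. Both implications of Theorem \ref{thm:main}, including
the semisimple case, follow from this. The only outside facts used in
the proof of the theorem are the nilpotency of $R$ and the Wedderburn
structure of $\bar{A}$.

Some of the ingredients are familiar. Our passage from a regular inner
ideal to idempotents through one-sided ideals follows
\cite[Theorem 6.24]{BS}, which builds on \cite[Proposition 4.9]{BR} and
\cite{BMS}. The idempotents are made orthogonal as in
\cite[Lemma 2.10(iv)]{BS}. Both arguments take a few lines and are included.
Decomposition into elements of rank one is a standard device in the theory
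of the socle, see for example \cite{Loos}.

\section{Preliminaries}

From now on $p\ne2$, $L$ is a Lie ideal of $A$ and $B$ is a Jordan-Lie
inner ideal of $L$, unless stated otherwise. A product of subspaces means
the span of the products of their elements. Put $\{b,x,c\}=bxc+cxb$.
If $bc=cb=0$ then $[b,[c,x]]=-\{b,x,c\}$. Therefore
\begin{equation}
\{b,x,c\}\in B\quad\text{and}\quad bxb=\tfrac{1}{2}\{b,x,b\}\in B
\qquad(b,c\in B,\ x\in L).\label{eq:inner}
\end{equation}
The same identity shows that if $e$ and $f$ are orthogonal idempotents,
then $eAf$ is a Jordan-Lie inner ideal of every Lie ideal containing it.
Note also that $\bar{B}$ is a Jordan-Lie inner ideal of the Lie ideal
$\bar{L}$ of $\bar{A}$.

An element $b\in A$ is \emph{von Neumann regular} if $b\in bAb$. By
Wedderburn's theorem, $\bar{A}$ is a direct sum of full matrix algebras
over division algebras. Thus all its elements are von Neumann regular
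and each of its one-sided ideals is generated by an idempotent. We say
that $\beta\in\bar{A}$ has \emph{rank one} if it is a matrix of rank one
in a single summand. In that case $\bar{A}\beta$ is a minimal left ideal
and $\beta\bar{A}$ is a minimal right ideal. The elements of rank one
span $\bar{A}$, and their non-zero left and right multiples again have
rank one.

The next lemma consists of the usual lifting of idempotents and a form
of Nakayama's lemma. We will also use its version for right ideals.

\begin{lem}
\label{lem:standard} Let $J$ be a left ideal of $A$. Then the following
hold.

(i) $\bar{J}=\bar{A}\bar{g}$ for some idempotent $g\in J$.

(ii) If $c\in A$ is von Neumann regular, $J\subseteq Ac$ and
$\bar{c}\in\bar{J}$, then $c\in J$.
\end{lem}

\begin{proof}
(i) Take $a\in J$ such that $\bar{a}$ is an idempotent generating $\bar{J}$,
so $r=a^{2}-a\in R$. The element $a_{1}=3a^{2}-2a^{3}\in J$ has the same
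image as $a$, and $a_{1}^{2}-a_{1}=4r^{3}-3r^{2}$. Since $R$ is nilpotent,
repeating this step leads to an idempotent.

(ii) Write $c=czc$ and $c=j+r$ with $z\in A$, $j\in J$ and $r\in R$.
Then $r\in Ac$, so $r=rzc$ and $c=j+rzc$. As $rz$ is nilpotent, iteration
gives $c=j+(rz)j+(rz)^{2}j+\dots\in J$.
\end{proof}

\section{Von Neumann regular elements of inner ideals}

The goal of this section is Proposition \ref{prop:regular}. We first
show that for a von Neumann regular element $b$ the restriction $x\in L$
in (\ref{eq:inner}) can be dropped.

\begin{lem}
\label{lem:triple} Let $b\in B$ be von Neumann regular. Then

(i) $bAb=bLb\subseteq B$;

(ii) $\{b,a,c\}\in B$ for all $a\in A$ and $c\in B$.
\end{lem}

\begin{proof}
Write $b=bxb$ with $x\in A$ and let $a\in A$. Since $b$ lies in the Lie
ideal $L$,
\[
t=[a,[b,x]]=abx+xba-axb-bxa\in L.
\]

(i) As $b^{2}=0$, we have $btb=2bab$. Hence $bAb=bLb$, and this space
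lies in $B$ by (\ref{eq:inner}).

(ii) By (i), $bab\in B$ and we may choose $x$ in $L$. As $bc=cb=0$,
we have $btc=babxc+bac$ and $ctb=cab+cxbab$. Thus, by (\ref{eq:inner}),
\[
\{b,a,c\}=\{b,t,c\}-\{bab,x,c\}\in B.\qedhere
\]
\end{proof}

It is well known that von Neumann regular elements lift modulo a nilpotent
ideal. We need the lift to stay in $B$.

\begin{lem}
\label{lem:lift} Every $\beta\in\bar{B}$ has a von Neumann regular
preimage in $B$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:triple}(i) applied in $\bar{A}$, there is $y\in L$
with $\beta=\beta\bar{y}\beta$. Choose a preimage $c\in B$ of $\beta$
with $\dim cAc$ as small as possible. Then $b=cyc\in B$ is another preimage
and $bAb\subseteq cAc$. Hence $b\in cAc=bAb$.
\end{proof}

The following lemma is the key step.

\begin{lem}
\label{lem:separate} Let $b,c\in B$ be von Neumann regular. Suppose that
$\bar{c}$ has rank one and $\bar{c}\notin\bar{b}\bar{A}\bar{b}$. Then
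$bAc+cAb\subseteq B$.
\end{lem}

\begin{proof}
Write $b=bxb$. The elements $c-bxc$ and $c-cxb$ cannot both lie in $R$,
for then $\bar{c}=\bar{b}\bar{x}\bar{c}\bar{x}\bar{b}\in\bar{b}\bar{A}\bar{b}$.
The statement is unchanged on passing to the opposite algebra, so we may
assume that $d=c-bxc\notin R$. Then $Ad\subseteq Ac$ and
$\bar{A}\bar{d}\ne0$. Since the left ideal $\bar{A}\bar{c}$ is minimal,
$\bar{A}\bar{d}=\bar{A}\bar{c}$. By Lemma \ref{lem:standard}(ii), $c=vd$
for some $v\in A$. The element $u=v-vbx$ therefore satisfies
\[
ub=0\quad\text{and}\quad uc=c.
\]
For every $a\in A$, Lemma \ref{lem:triple}(ii) now gives
$bac=\{b,au,c\}\in B$, and then also $cab=\{b,a,c\}-bac\in B$.
\end{proof}

\begin{prop}
\label{prop:regular} There is a subspace $C\subseteq B$ with
$CAC\subseteq C$ and $\bar{C}=\bar{B}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:triple}(i) applied in $\bar{A}$, we have
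$\beta\in\beta\bar{A}\beta\subseteq\bar{B}$ for all $\beta\in\bar{B}$.
Each space $\beta\bar{A}\beta$ is spanned by elements of rank one, hence
so is $\bar{B}$. Thus we can write
\[
\bar{B}=\beta_{1}\bar{A}\beta_{1}+\dots+\beta_{n}\bar{A}\beta_{n}
\]
with all $\beta_{i}\in\bar{B}$ of rank one and $n\ge0$ as small as possible.
If $i\ne j$ then $\beta_{j}\notin\beta_{i}\bar{A}\beta_{i}$, as otherwise
the $j$th summand could be omitted. By Lemma \ref{lem:lift}, each
$\beta_{i}$ has a von Neumann regular preimage $b_{i}\in B$. Put
\[
C=\sum_{i,j=1}^{n}b_{i}Ab_{j}.
\]
The summands with $i=j$ lie in $B$ by Lemma \ref{lem:triple}(i), and
those with $i\ne j$ lie in $B$ by Lemma \ref{lem:separate}. Hence
$C\subseteq B$. By construction, $CAC\subseteq C$ and $\bar{C}=\bar{B}$.
\end{proof}

\section{Proof of the main results}

Each implication of Theorem \ref{thm:main} needs one more lemma.

\begin{lem}
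\label{lem:contains} There is a strict orthogonal pair $(e,f)$ of idempotents
of $A$ such that $eAf\subseteq B$ and $\bar{e}\bar{A}\bar{f}=\bar{B}$.
\end{lem}

\begin{proof}
Let $C$ be as in Proposition \ref{prop:regular}. By Lemma
\ref{lem:standard}(i), there are idempotents $e\in CA$ and $g\in AC$ with
$\bar{e}\bar{A}=\bar{B}\bar{A}$ and $\bar{A}\bar{g}=\bar{A}\bar{B}$. Since
$C^{2}=0$, we have $ge=0$. Hence $f=g-eg\in AC$ is an idempotent orthogonal
to $e$. Moreover, $fg=f$ and $gf=g$, so $Af=Ag$. Now
$eAf\subseteq CAC\subseteq B$ and
\[
\bar{B}\subseteq\bar{B}\bar{A}\cap\bar{A}\bar{B}
=\bar{e}\bar{A}\cap\bar{A}\bar{f}=\bar{e}\bar{A}\bar{f}\subseteq\bar{B}.
\]
The pair is strict because
$\bar{A}\bar{e}\bar{A}=\bar{A}\bar{B}\bar{A}=\bar{A}\bar{f}\bar{A}$.
\end{proof}

\begin{lem}
\label{lem:strict} Let $(e,f)$ be a strict pair of idempotents of $A$
and let $C$ be a subspace of $eAf$ with $\bar{C}=\bar{e}\bar{A}\bar{f}$.
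Then $e\in CA$ and $f\in AC$.
\end{lem}

\begin{proof}
The left ideal $AC$ lies in $Af$, and its image
$\bar{A}\bar{e}\bar{A}\bar{f}=\bar{A}\bar{f}\bar{A}\bar{f}$ contains
$\bar{f}$. By Lemma \ref{lem:standard}(ii), $f\in AC$. The argument for
$e$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). The space $eAf$ of Lemma \ref{lem:contains} is an
inner ideal of $L$ which lies in $B$ and has image $\bar{B}$. Since $B$
is bar-minimal, $B=eAf$.

(ii)$\Rightarrow$(i). Let $B'\subseteq B=eAf$ be an inner ideal of $L$
with image $\bar{B}$. Then $B'$ is Jordan-Lie, so by Proposition
\ref{prop:regular} it contains a subspace $C$ with $CAC\subseteq C$ and
$\bar{C}=\bar{e}\bar{A}\bar{f}$. By Lemma \ref{lem:strict}, $e\in CA$ and
$f\in AC$. Therefore $B=eAf\subseteq CAC\subseteq B'$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poset}]
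By Theorem \ref{thm:main}, $B=eAf$ is a bar-minimal Jordan-Lie inner ideal
of $A^{(0)}$. Let $b\in B$ be von Neumann regular, say $b=bxb$. If
$b\in A^{(j)}$, then $b=-\frac{1}{2}[b,[b,x]]\in A^{(j+1)}$. Hence
$b\in A^{(k)}$ for all $k$. By Lemma \ref{lem:lift}, the inner ideal
$B\cap A^{(k)}$ of $A^{(0)}$ thus has image $\bar{B}$, so it equals $B$.
Therefore $B$ is a Jordan-Lie inner ideal of $A^{(k)}$, and it is bar-minimal
there by Theorem \ref{thm:main}.

If $B\subseteq e'Af'$, then Lemma \ref{lem:strict} gives
$e\in BA\subseteq e'A$ and $f\in AB\subseteq Af'$, so $e'e=e$ and $ff'=f$.
Conversely, these two equalities imply $B=e'Bf'\subseteq e'Af'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Apply Theorem \ref{thm:main} and note that $(eAf)A(eAf)\subseteq eAf$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
We use the Wedderburn-Malcev theorem in the following form: over a perfect
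field, every semisimple subalgebra of $A$ lies in a subalgebra $S$ with
$A=S\oplus R$ (see \cite[Theorem 1]{BMS}). Apply it to $\bbF e+\bbF f$,
where $(e,f)$ is given by Lemma \ref{lem:contains}. Then $eSf$ and $eRf$
lie in $B$, and the quotient map sends $eSf$ bijectively onto $\bar{B}$.
Hence $B=eSf\oplus(B\cap R)$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} fails for $p=2$. Let $A$ be the algebra of
$4\times4$ matrices over $\bbF$, with matrix units $e_{ij}$, and let
$b=e_{13}+e_{24}$. Then $b^{2}=0$ and $[b,[b,x]]=-2bxb=0$ for all $x\in A$,
so $\bbF b$ is a Jordan-Lie inner ideal of $A^{(0)}$. It is bar-minimal
because $R=0$. It is not of the form $eAf$, since
$be_{31}b=e_{13}\notin\bbF b$.
\end{rem}

\begin{thebibliography}{9}
\bibitem{BMS} A.~Baranov, A.~Mudrov and H.~Shlaka, \emph{Wedderburn-Malcev
decomposition of one-sided ideals of finite dimensional algebras}, Comm.
Algebra \textbf{46} (2018); arXiv:1609.05812.

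\bibitem{BR} A.~Baranov and J.~Rowley, \emph{Inner ideals of simple locally
finite Lie algebras}, J. Algebra \textbf{379} (2013), 11--30; arXiv:1208.1972.

\bibitem{BS} A.~Baranov and H.~M.~Shlaka, \emph{Jordan-Lie inner ideals
of finite dimensional associative algebras}, J. Pure Appl. Algebra
\textbf{224} (2020); arXiv:1609.05196 (whose numbering we follow).

\bibitem{Ben1} G.~Benkart, \emph{The Lie inner ideal structure of associative
rings}, J. Algebra \textbf{43} (1976), 561--584.

\bibitem{Ben2} G.~Benkart, \emph{On inner ideals and ad-nilpotent elements
of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977), 61--81.

\bibitem{FL} A.~Fern\'andez L\'opez, \emph{Lie inner ideals are nearly
Jordan inner ideals}, Proc. Amer. Math. Soc. \textbf{142} (2014), 795--804.

\bibitem{Loos} O.~Loos, \emph{On the socle of a Jordan pair}, Collect.
Math. \textbf{40} (1989), 109--125.

\bibitem{McC} K.~McCrimmon, \emph{Inner ideals in quadratic Jordan algebras},
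Trans. Amer. Math. Soc. \textbf{159} (1971), 445--468.
\end{thebibliography}

\end{document}
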